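# Negative differential thermal resistance in deformable Frenkel-Kontorova lattices: an exact threshold for every length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady heat flux through a homogeneous Frenkel-Kontorova (FK) lattice with Langevin baths is determined rigorously in a weak-coupling limit, for any number of particles and any smooth periodic substrate. In this limit, cooling the cold bath produces negative differential thermal resistance (NDTR) if and only if the substrate height exceeds an explicit threshold. For the deformable substrate, the threshold decreases strictly with the shape parameter. It stays bounded as the lattice grows, and the effect comes entirely from the particle attached to the cold bath.

## I. Introduction

A lattice shows NDTR when a larger temperature difference drives a smaller heat flux. This response is the working principle of the thermal transistor [1]. It has been observed in simulations of both segmented and homogeneous lattices [1,2].

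Theoretical accounts have relied on approximations or on phenomenological input. Self-consistent phonon theory was applied to two weakly coupled segments [3], and approximate schemes to graded chains [4]. General criteria are known in terms of an effective conductivity [5] or a contact resistance [6], whose temperature dependence must be supplied. The bath itself can also cause NDTR, as found for fluids [7]. The mechanism closest to the one below is that of Krekels, Maes, Santra and Zhai [8]. They coupled a harmonic chain to a particle reservoir and obtained a temperature-dependent friction by separating time scales.

Ai and Hu [9] simulated the FK lattice with the deformable substrate of Remoissenet and Peyrard [10]. They found that deformation can enhance the conductivity and favors NDTR. They saw NDTR for $N=32$ and $128$ but not for $N=1024$, and regarded it as a small-size effect, possibly of boundary origin. They left open the problem of necessary and sufficient conditions. We know of no proof that NDTR occurs in the steady state of a homogeneous FK lattice.

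Here we solve this problem in a weak-coupling limit, starting from the full equations of motion. We derive the flux (Theorem 1), obtain a necessary and sufficient condition for NDTR at every length (Theorem 2), and prove that deformation always lowers the threshold (Theorem 3).

## II. Model and methods

### A. The model

Take $N\ge2$, unit masses, $k_B=1$ and fixed ends $x_0=x_{N+1}=0$. The Hamiltonian is
$$H=\sum_{i=1}^N\Big[\frac{p_i^2}{2}+U(x_i)\Big]+\frac K2\sum_{i=0}^N(x_{i+1}-x_i)^2,\qquad U=Vu .$$
Here $u(x)=\sum_{k\in\pi\mathbb Z}\hat u_ke^{ikx}$ is smooth, nonconstant and of period 2. The deformable substrate of Ref. [9] is
$$u(x)=\frac{(1-r^2)^2[1-\cos2\pi x]}{(2\pi)^2[1+r^2+2r\cos\pi x]^2},\qquad 0\le r<1. \tag{1}$$

Write $f_i=K(x_{i+1}-x_i)$ and $F_i=f_i-f_{i-1}$. The *inner* particles, $1<i<N$, obey $\dot p_i=F_i-U'(x_i)$. Particles $1$ and $N$ feel in addition the forces $-\gamma p_1+\sqrt{2\gamma T_-}\,\dot W_-$ and $-\gamma p_N+\sqrt{2\gamma T_+}\,\dot W_+$, with independent Wiener processes $W_\pm$.

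The drift is a stable linear map plus a bounded term, so a steady state exists and has all moments. It is unique by part 1 of the main theorem of Ref. [11], which covers chains with baths at the ends, nondegenerate springs, compact energy level sets and an integrable Gibbs weight. Energy balance at the two ends gives the flux
$$J=\gamma(\langle p_1^2\rangle-T_-)=K\langle x_2p_1\rangle=-K\langle x_{N-1}p_N\rangle. \tag{2}$$

We study the limit $\epsilon\to0$ with
$$K=\epsilon^2,\qquad V=v\epsilon,\qquad T_+=\Theta/\epsilon^2,\qquad T_-=T, \tag{3}$$
where $N$ and $\gamma,v,\Theta,T>0$ are fixed. Since $V/K\to\infty$, the substrate is much stiffer than the springs and can trap particles. Its effect on the steady state therefore has to be controlled beyond perturbation theory.

### B. An exact identity for the flux

Let $2\cosh\alpha=2+K/\gamma^2$ and $\varphi_j=\sinh[(N-j)\alpha]/\sinh N\alpha$. This is the sequence in the harmonic solution of Rieder, Lebowitz and Lieb [12]. The next identity uses the dual form of their solution. Set
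$$M_{ij}=\operatorname{sgn}(j-i)\varphi_{|j-i|},\qquad S_{ij}=\frac K\gamma\varphi_{i+j-1},\qquad L=MF,\qquad \ell=L+Sp .$$

**Lemma 1.** For all parameter values,
$$2\gamma J=K\varphi_1(T_+-T_-)+\sum_{i=1}^N\langle U'(x_i)\,\ell_i\rangle. \tag{4}$$

*Proof.* Write $F=-\Phi x$ and $\Gamma=\gamma(E_{11}+E_{NN})$, where $E_{ij}$ are the matrix units. Let $R=\frac12p^{\mathsf T}Sp+x^{\mathsf T}\Phi Mp$, so that $\nabla_pR=\ell$. The generator maps $R$ to
$$p^{\mathsf T}(\Phi M-S\Gamma)p-x^{\mathsf T}\Phi M\Phi x-x^{\mathsf T}(\Phi S+\Phi M\Gamma)p-K\varphi_1(T_+-T_-)-\sum_iU'(x_i)\ell_i .$$
The second term vanishes because $M$ is antisymmetric. The first vanishes because
$$(\Phi M-M\Phi)_{ij}=K(\delta_{i1}\varphi_j+\delta_{j1}\varphi_i+\delta_{iN}\varphi_{N+j-1}+\delta_{jN}\varphi_{N+i-1})=(S\Gamma+\Gamma S)_{ij}.$$
With $\nu=K/\gamma^2$, the recurrence $\varphi_{j+1}+\varphi_{j-1}=(2+\nu)\varphi_j$ gives
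$$(\Phi S)_{ij}=\gamma K\nu\,(-\nu\varphi_{i+j-1}+\delta_{i1}\varphi_{j-1}+\delta_{iN}\varphi_{N+j}),$$
$$(\Phi M\Gamma)_{i1}=\gamma K(\nu\varphi_{i-1}-\delta_{i2})\quad(i>1),\qquad(\Phi M\Gamma)_{iN}=\gamma K(\nu\varphi_{N+i}+\delta_{i,N-1})\quad(i<N).$$
Thus $\Phi S+\Phi M\Gamma$ is a symmetric matrix plus $\gamma K(E_{N-1,N}-E_{21})$. The symmetric matrix contributes a total time derivative, which has zero mean. Taking the steady average and using Eq. (2) gives Eq. (4). ∎

### C. Comparison with the harmonic lattice

Put $q_i=\epsilon p_i$ and $z=(f_0,\dots,f_N,q_1,\dots,q_N)$, with $\sum f_i=0$. If $e_i$ is the unit vector along $q_i$, then
$$dz=Az\,dt-v\epsilon^2\sum_ie_i\,u'(x_i)\,dt+\sqrt{2\gamma\Theta}\,e_N\,dW_++\epsilon\sqrt{2\gamma T}\,e_1\,dW_- . \tag{5}$$
Here $A=\epsilon A_0-\gamma\Pi$, the matrix $A_0$ is antisymmetric and independent of $\epsilon$, and $\Pi$ projects onto $(q_1,q_N)$. "Harmonic" will mean $v=0$.

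Constants $c,C>0$ do not depend on $\epsilon$, which is taken small. We set
$$\Lambda=\ln^2(1/\epsilon),\qquad \tau=\epsilon^{1/(8N)}.$$
An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(\epsilon^n)$ for every $n$.

**Lemma 2.**

(a) $\|e^{tA}\|\le\min(1,Ce^{-c\epsilon^2t})$, and $e^{tA}e_b=e^{-\gamma t}e_b+O(\epsilon e^{-c\epsilon^2t})$ for $b=1,N$.

(b) Start the harmonic lattice at any point. For $t\ge1/\epsilon$, the covariance matrix of $(F_i,q_i)_{1<i<N}$ is at least $c\min(1,\epsilon^2t)$ times the identity.

(c) In the same setting, $\operatorname{Var}x_i(t)\ge1/\epsilon$ for inner $i$ and $t\ge\tau/\epsilon$.

*Proof.* (a) Solutions of $\dot z=Az$ satisfy $d|z|^2/dt=-2\gamma(q_1^2+q_N^2)$. It suffices to show that they lose a fraction $c\epsilon$ of $|z|^2$ in time $1/\epsilon$.

Suppose not. In the slow time $s=\epsilon t$, there are then solutions with $|z(0)|=1$ and $\int_0^1(q_1^2+q_N^2)\,ds=o(\epsilon^2)$. Hence $F_b=dq_b/ds+\gamma q_b/\epsilon\to0$ as distributions for $b=1,N$. The $f_i$ and the inner $q_i$ are uniformly Lipschitz in $s$. A subsequence therefore converges to a solution of $f_i'=q_{i+1}-q_i$, $q_i'=F_i$ with $q_1=q_N=F_1=F_N=0$.

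In this limit $f_1=f_0$ is constant, so $q_2=0$ and $F_2=0$, and so on along the lattice. Since $\sum f_i=0$, the limit is zero. This contradicts $|z|\to1$.

The second statement follows by integrating $\frac d{dt}e^{tA}e_b=-\gamma e^{tA}e_b+\epsilon e^{tA}A_0e_b$.

(b) In the vector $e^{tA}e_N$, all $f_i$ are $O(\epsilon)$ by (a). The end equations then give $q_N=e^{-\gamma t}+O(\epsilon^2)$ and $q_1=O(\epsilon^2)$. These drive the inner coordinates $\zeta=(F_i,q_i)_{1<i<N}$, so
$$\zeta(t)=\frac\epsilon\gamma\Big[e^{\epsilon tB}\omega+O(e^{-\gamma t}+\epsilon+\epsilon^2t)\Big]. \tag{6}$$
Here $\omega$ is the unit vector along $F_{N-1}$. The matrix $B$ generates the motion of the inner particles with both end particles clamped, so $e^{sB}$ is bounded for all real $s$.

With $d=N-i$, the $F_i$ and $q_i$ components of $e^{sB}\omega$ start as $s^{2d-2}/(2d-2)!$ and $s^{2d-1}/(2d-1)!$. All components are thus linearly independent functions. Summing over unit intervals gives $\int_0^{s_1}(\lambda\cdot e^{sB}\omega)^2ds\ge cs_1|\lambda|^2$ for every vector $\lambda$ and every $s_1\ge1$.

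The hot noise contributes the covariance $2\gamma\Theta\int_0^t\zeta\zeta^{\mathsf T}$. By Eq. (6) this is at least $c\epsilon^2t$ for $1/\epsilon\le t\le c_0/\epsilon^2$, with $c_0$ small. It is nondecreasing in $t$.

(c) The response of $x_i$ to the hot noise is $\epsilon^{-1}\int_0^t\zeta_{q_i}$. By Eq. (6), this is at least $c\epsilon^{-1}\tau^{2N}-C\ge c\epsilon^{-3/4}$ for $\tau/2\le\epsilon t\le\tau$. Integrating its square gives the claim. ∎

An inner particle usually crosses the substrate quickly, so the substrate force largely cancels in time. To quantify this, let $h$ be smooth, of period 2 and of zero mean. On an interval $I$, write $\|w\|=\sup|w|+\int|\dot w|$. Then
$$\Big|\int_Ih(\xi)w\,dt\Big|\le C\|w\|\lambda^{-1/2}\qquad\text{if }|\ddot\xi|\ge\lambda, \tag{7}$$
$$\Big|\int_Ih(\xi)w\,dt\Big|\le C\|w\|\Big(\lambda^{-1}+\lambda^{-2}\int_I|\ddot\xi|\Big)\qquad\text{if }|\dot\xi|\ge\lambda. \tag{8}$$
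The first is van der Corput's lemma [13] applied to each Fourier mode. The second is an integration by parts.

**Lemma 3.** On $I=[t',t'']$, let $a,b,w$ be bounded by $\Lambda$, with derivatives bounded by $\epsilon\Lambda$. Put $\rho=|a|+|b|+10\epsilon^{2/3}$. If $|\ddot\xi-a|+|\epsilon\dot\xi-b|\le\epsilon^{2/3}$ on $I$, then
$$\Big|\int_Ih(\xi)w\,dt\Big|\le C\Lambda^2\Big[\epsilon\int_I\rho^{-3/2}dt+\rho(t'')^{-1/2}\Big].$$

*Proof.* Cut $I$ into pieces from the left. The piece starting at $t_n$ has length $\rho_n/(20\epsilon\Lambda)$, where $\rho_n=\rho(t_n)$; the last piece may be shorter. On each piece $a$ and $b$ vary by at most $\rho_n/20$, and $\|w\|\le C\Lambda$. One of the three terms of $\rho_n$ is at least $\rho_n/3$.

- If it is $|a|$, then $|\ddot\xi|\ge\rho_n/6$ and we use Eq. (7).
- If it is $|b|$, then $|\dot\xi|\ge\rho_n/(6\epsilon)$ and $|\ddot\xi|\le2\rho_n$, and we use Eq. (8).
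- If it is $10\epsilon^{2/3}$, the piece has length at most $C\rho_n^{-1/2}$.

In each case the piece contributes at most $C\Lambda\rho_n^{-1/2}$. On a complete piece, $\rho_n^{-1/2}\le C\Lambda\epsilon\int\rho^{-3/2}dt$. On the last piece, $\rho_n$ is comparable to $\rho(t'')$. ∎

**Lemma 4.** Let $z(t)$ be the stationary solution of Eq. (5), and let $Y(t)$ be the stationary harmonic solution with the same noises. Then $|z-Y|\le C$ always. Moreover, w.o.p.,
$$|Y(t)|\le\Lambda/10,\qquad|z(t)-Y(t)|\le\epsilon\Lambda^5\qquad(0\le t\le1/\epsilon).$$

*Proof.* We have
$$z(t)-Y(t)=-v\epsilon^2\sum_i\int_{-\infty}^te^{(t-t')A}e_i\,u'(x_i(t'))\,dt', \tag{9}$$
which is bounded by Lemma 2(a). The Gaussian process $Y$ has covariance at most $\Theta$ times the identity, its value when both baths are at $T_+$. So w.o.p. $|Y|\le\Lambda/20$ on any given time interval of length polynomial in $1/\epsilon$.

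Put $t_*=\Lambda/\epsilon^2$, and let $\tilde Y$ be the harmonic solution with $\tilde Y(-t_*)=z(-t_*)$. Then $\tilde Y-Y$ is bounded, and it is $O(e^{-c\Lambda})$ for $t\ge0$. The difference $\delta=z-\tilde Y$ is given by Eq. (9) with lower limit $-t_*$. By Lemma 2(a), the two end particles contribute $O(\epsilon)$ to it.

For inner $i$, define
$$\rho_i=|F_i(\tilde Y)|+|q_i(\tilde Y)|+10\epsilon^{2/3}.$$
Until $|\delta|$ first reaches $\epsilon^{2/3}/10$, Lemma 3 applies with $\xi=x_i$, $a=F_i(\tilde Y)$ and $b=q_i(\tilde Y)$. For $w$ we take the components of $e^{(t-t')A}e_i$, which vary slowly because $Ae_i=\epsilon A_0e_i$. Up to that time, and for $t\le t_*$,
$$|\delta(t)|\le C\epsilon+C\epsilon^2\Lambda^2\sum_{1<i<N}\Big[\epsilon\int_{-t_*}^{t_*}\rho_i^{-3/2}dt'+\epsilon^{-1/3}\Big]. \tag{10}$$

The singularity $\rho^{-3/2}$ is integrable in the plane. We use $\rho_i^{-3/2}\le1/\epsilon$ during the first $1/\epsilon$ time units and Lemma 2(b) afterwards. For every starting point of $\tilde Y$, the integral in Eq. (10) then has mean at most
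$$\epsilon^{-2}+C\int_0^{2t_*}\min(1,\epsilon^2t)^{-3/4}dt\le C\Lambda/\epsilon^2=:a_0 .$$

Khasminskii's lemma [14] states that if the integral of a nonnegative function along a Markov process has mean at most $1/2$ from every starting point, then its exponential has mean at most 2. Our integral therefore exceeds $a_0\Lambda$ with probability at most $2e^{-\Lambda/2}$.

So w.o.p. the right side of Eq. (10) is at most $C\epsilon\Lambda^4$. The level $\epsilon^{2/3}/10$ is then never reached, and the lemma follows. ∎

## III. Analytical results and discussion

### A. The heat flux

Define
$$\sigma^2=\frac\Theta2\Big(1-\frac1N\Big),\qquad\chi(t)=\frac{1-e^{-\gamma t}}\gamma,\qquad m(t)=\int_0^t\chi,$$
$$\Psi(T)=\frac{\sigma^2}\gamma\sum_kk^4|\hat u_k|^2\int_0^\infty t\,\chi(t)\exp\Big[-k^2\Big(Tm(t)+\frac{\sigma^2t^2}{2\gamma^2}\Big)\Big]dt. \tag{11}$$

**Theorem 1.** For every $N\ge2$, in the limit (3),
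$$2\gamma J=K\varphi_1(T_+-T_-)-V^2\Psi(T_-)+o(K). \tag{12}$$

*Proof.* By Lemma 1, it suffices to show that $\langle u'(x_i)\ell_i\rangle=o(\epsilon)$ for $i>1$, and that $\langle u'(x_1)\ell_1\rangle=-V\Psi(T)+o(\epsilon)$.

Each $\ell_i$ is a linear function of $z$ with bounded coefficients. All moments of $z$ are bounded uniformly in $\epsilon$. The exceptional events of Lemma 4 can therefore be discarded.

Let $y(t)$ be the harmonic motion that starts from the true state at $t=0$ and has the same noises. Let $\hat z$ be its scaled vector, and put $\eta=x-y$. Since $e^{tA}$ is a contraction,
$$|z(t)-\hat z(t)|\le C\epsilon^2t,\qquad|\eta(t)|\le C\epsilon t^2. \tag{13}$$
Given $z(0)$, the process $y$ is Gaussian. For jointly Gaussian $\xi,l$ with $\operatorname{Var}\xi\ge1$, Fourier expansion gives
$$|\mathbb E\,h(\xi)\,l|\le C(\mathbb E\,l^2)^{1/2}e^{-\operatorname{Var}\xi}. \tag{14}$$

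*Step 1: the hot particle.* Evaluate the average at $t=\epsilon^{1/3}$. The conditional variance of $y_N(t)$ is at least $cT_+t^3\ge c/\epsilon$. Equations (13) and (14) give $\langle u'(x_N)\ell_N\rangle=O(\epsilon^{5/3})$.

*Step 2: an inner particle $i$.* Put $t_0=\tau/\epsilon$ and work on $[0,2t_0]$. Consider the events
$$\mathcal G=\{|F_j(Y(0))|\ge\tau^{1/2}\text{ for all inner }j\},\qquad\mathcal T=\{|q_i(Y(0))|\le\Lambda\tau\}.$$
By Lemma 2(b), the inner coordinates of $Y(0)$ have a bounded joint density. Hence
$$\mathbb P(\mathcal G)\to1,\qquad\mathbb P(\mathcal T)\le C\Lambda\tau,\qquad\mathbb P(\mathcal T\setminus\mathcal G)\le C\Lambda\tau^{3/2}.$$

On this time interval, $F_j(Y)$ changes by at most $0.8\Lambda\tau$ and $q_j(Y)$ by at most $0.4\Lambda\tau$. By Lemma 4 and Eq. (13), every path $\xi=y_j+\theta\eta_j$ with $j$ inner and $0\le\theta\le1$ satisfies
$$|\ddot\xi-F_j(Y)|+|\epsilon\dot\xi-q_j(Y)|\le C\epsilon\Lambda^5.$$

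On $\mathcal G$, Eq. (7) gives $|\int_0^tU'(x_j)\,dt'|\le C\epsilon\tau^{-1/4}$ for inner $j$. At the ends, friction limits the direct effect of $U'$ on $\dot\eta$ to $C\epsilon$. The equation $\ddot\eta=-\Phi\eta-\Gamma\dot\eta-U'(x)$ thus yields
$$\sup|\dot\eta|\le C\epsilon\tau^{-1/4}+CKt_0^2\sup|\dot\eta|.$$
Since $Kt_0^2=\tau^2$ is small, we obtain
$$\|\eta_i\|\le C\tau^{3/4}\quad\text{on }\mathcal G. \tag{15}$$

Equations (13)–(15) and Lemma 2(c), used at $t=t_0$, give $\langle u'(x_i)q_j\rangle\to0$ for every $j$. Because $(Sp)_i=(\epsilon/\gamma)\sum_j\varphi_{i+j-1}q_j$, this part of $\ell_i$ contributes $o(\epsilon)$.

For the part $L_i$, we average over $[t_0,2t_0]$. Equations (13) and (14) give
$$t_0\langle u'(x_i)L_i\rangle=\mathbb ED+O(\tau^2),\qquad D=\int_{t_0}^{2t_0}[u'(x_i)-u'(y_i)]\,L_i(\hat z)\,dt .$$
We must show $\mathbb E|D|=o(\tau)$. The amplitude $L_i(\hat z)$ is $O(\Lambda)$ and its derivative is $O(\epsilon\Lambda)$. There are three cases.

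- Outside $\mathcal T$, both $|\dot x_i|$ and $|\dot y_i|$ exceed $\tau/\epsilon$. Equation (8) gives $|D|\le C\Lambda^2\epsilon/\tau=o(\tau)$.

- On $\mathcal T\cap\mathcal G$, write $u'(x_i)-u'(y_i)=\eta_i\int_0^1u''(y_i+\theta\eta_i)\,d\theta$. Equations (7) and (15) give $|D|\le C\Lambda\tau^{1/2}$. The contribution to $\mathbb E|D|$ is at most $C\Lambda^2\tau^{3/2}$.

- On $\mathcal T\setminus\mathcal G$, apply Lemma 3 to $x_i$ and $y_i$ separately, with $a=F_i(Y)$ and $b=q_i(Y)$. At each time, $\rho^{-3/2}$ is bounded in $L^{7/6}$ and $\rho^{-1/2}$ in $L^{7/2}$. By Hölder's inequality, the contribution is at most $C\Lambda^3(\tau^{17/14}+\tau^{15/14})$.

All three are $o(\tau)$, so $\langle u'(x_i)\ell_i\rangle=o(\epsilon)$.

*Step 3: the cold particle.* Evaluate the average at time $\Lambda$. From $\ddot\eta_1+\gamma\dot\eta_1=-Vu'(x_1)+K(\eta_2-2\eta_1)$ and Eq. (13),
$$\eta_1(\Lambda)=-V\int_0^\Lambda\chi(t)\,u'(y_1(\Lambda-t))\,dt+O(\epsilon^2\Lambda^3).$$
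Now expand $u'(x_1)$ about $y_1$. The response of $y_1$ to the cold noise is $\chi(t)+O(Kt^2)$, so $y_1(\Lambda)$ has conditional variance at least $c\Lambda$. By Eq. (14), the zeroth-order term is negligible. Hence
$$\langle u'(x_1)\ell_1\rangle=-V\int_0^\Lambda\chi(t)\,\mathbb E\big[u''(y_1(\Lambda))\,u'(y_1(\Lambda-t))\,\ell_1(\hat z(\Lambda))\big]dt+o(\epsilon). \tag{16}$$

During the time $\Lambda$, the spring forces change by $O(\epsilon\Lambda)$ in $L^2$. With an error $o(1)$ in the integral, we may therefore replace $\ell_1(\hat z(\Lambda))$ by $L_1(z(0))$, and $y_1$ by
$$\bar y(t)=x_1(0)+\chi(t)p_1(0)+m(t)F_1(0)+\sqrt{2\gamma T}\int_0^t\chi(t-t')\,dW_-(t').$$

Conditioning on the past up to $\Lambda-t$ and using Eq. (14) bounds the new integrand by $Ce^{-ct}$. So we may take the limit at fixed $t$. Expand $u''$ and $u'$ in Fourier modes $k$ and $k'$.

If $k+k'\ne0$, the conditional variance of $k\bar y(\Lambda)+k'\bar y(\Lambda-t)$ diverges, and the term vanishes. If $k'=-k$, only the increment $\bar y(\Lambda)-\bar y(\Lambda-t)$ enters. Given $z(0)$, it is Gaussian with mean $F_1(0)t/\gamma+o(1)$ and variance $2Tm(t)+o(1)$.

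By Lemma 4, we may also replace $z(0)$ by $Y(0)$. The expectation in Eq. (16) becomes
$$\sum_kik^3|\hat u_k|^2e^{-k^2Tm(t)}\,\big\langle L_1e^{ikF_1t/\gamma}\big\rangle_0+o(1), \tag{17}$$
where $\langle\cdot\rangle_0$ is the centered Gaussian steady state of the harmonic lattice.

In that state, Eq. (4) gives $\gamma J_0\to\sigma^2$, because $\varphi_j\to1-j/N$. Equation (2) then shows that $\langle p_1^2\rangle_0$ is bounded. Stationarity of $p_1F_1$ and of $x_1p_1$ gives
$$\langle F_1^2\rangle_0=\gamma J_0-K\langle p_1(p_2-2p_1)\rangle_0\to\sigma^2,\qquad\langle f_0F_1\rangle_0=-K\langle p_1^2\rangle_0\to0 .$$
Summation by parts, with $\sum f_i=0$, gives $L_1=-F_1-(1+1/N)f_0+O(K|z|)$. Hence $\langle L_1F_1\rangle_0\to-\sigma^2$, and
$$\big\langle L_1e^{ikF_1t/\gamma}\big\rangle_0\to-\frac{ik\sigma^2t}\gamma\,e^{-k^2\sigma^2t^2/2\gamma^2}.$$
Inserting this into Eqs. (17) and (16) gives $\langle u'(x_1)\ell_1\rangle=-V\Psi(T)+o(\epsilon)$. ∎

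Equation (12) has a simple interpretation. The lattice pulls the cold particle with a slowly varying Gaussian force of variance $\sigma^2$. The substrate adds a drag, of the second-order type familiar for a single Brownian particle [15], and this reduces the power delivered to the bath. Warming the cold bath smears out the substrate and weakens the drag. NDTR occurs when this gain outweighs the loss of temperature difference.

### B. The condition for NDTR

Write $J(T)$ for the flux at cold temperature $T$, with everything else fixed. NDTR between $T<T'$ means $J(T)<J(T')$. Define
$$\psi(w)=\frac{(1-e^{-w})(w-1+e^{-w})}{w^3},\qquad g(a)=\int_0^\infty y^4\psi(y/a)\,e^{-y^2/2}dy,$$
$$\frac1{v_c^2}=\frac{\gamma^4}{(1-1/N)\,\sigma^3}\sum_{k\ne0}|k|\,|\hat u_k|^2\,g\Big(\frac{|k|\sigma}{\gamma^2}\Big). \tag{18}$$

**Theorem 2.** Let $N\ge2$. For any fixed $0<T<T'$, the following hold for all sufficiently small $K$ in the scaling (3).

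(i) If $v\le v_c$, then $J(T)>J(T')$.

(ii) If $v>v_c$, let $T_*$ be the unique positive root of $v^2|\Psi'(T_*)|=1-1/N$. Then $J(T)<J(T')$ if $T'\le T_*$, and $J(T)>J(T')$ if $T\ge T_*$.

Thus NDTR occurs in the limit (3) if and only if $V>v_c\sqrt K$.

*Proof.* By Theorem 1,
$$\frac{2\gamma}K\,[J(T')-J(T)]\to Q(T')-Q(T),\qquad Q(T)=-\Big(1-\frac1N\Big)T-v^2\Psi(T).$$
By Eq. (11), $\Psi$ is strictly decreasing and strictly convex, and $\Psi'(T)\to0$ as $T\to\infty$. So $Q$ is strictly concave and eventually decreasing. It has an increasing branch exactly when $v^2|\Psi'(0)|>1-1/N$.

Differentiating Eq. (11) and substituting $y=|k|\sigma t/\gamma$ gives $|\Psi'(0)|=(1-1/N)/v_c^2$. ∎

The limiting differential conductance, in units of the harmonic one, is $1-v^2|\Psi'(T)|/(1-1/N)$. It can be made arbitrarily negative by increasing $v$, and $T_*$ then grows without bound.

### C. The effect of deformation

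Put $n_r=(1+r^2)/(1-r^2)$.

**Theorem 3.** For the substrate (1) and all $N,\gamma,\Theta$, the threshold $v_c(r)$ is strictly decreasing on $0\le r<1$. As $\sigma/\gamma^2\to0$,
$$v_c(r)^2\sim\frac{8\sqrt{2\pi}\,(1-1/N)\,\sigma}{3n_r^2-1}. \tag{19}$$

*Proof.* Let $\mu(\zeta)=(\zeta+r)/(1+r\zeta)$. Equation (1) can be written as
$$u(x)=\frac{1-\operatorname{Re}\mu(e^{i\pi x})^2}{4\pi^2}.$$
Expanding $\mu^2=\sum a_n\zeta^n$ gives, for $n\ge1$,
$$a_n=(1-r^2)^2(-r)^{n-2}(n-n_r),\qquad\hat u_{\pm\pi n}=-\frac{a_n}{8\pi^2}.$$
Therefore
$$v_c^2=\frac{32\pi^3(1-1/N)\,\sigma^3}{\gamma^4\,\Sigma},\qquad\Sigma=\sum_{n\ge1}n\,a_n^2\,g_n,\qquad g_n=g(\pi n\sigma/\gamma^2). \tag{20}$$

The function $\psi$ is the product of $\int_0^1e^{-wt}dt$ and $\int_0^1(1-t)e^{-wt}dt$. It is therefore strictly decreasing and convex, and so is $g_n$ as a function of $1/n$. The numbers $d_n=n(n+1)(g_{n+1}-g_n)$ are the negatives of the chord slopes of that function. Hence they are positive and nondecreasing in $n$.

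Set $r=\tanh s$. Then $\partial_s\mu=(1-\zeta^2)\partial_\zeta\mu$, so $\partial_sa_n=(n+1)a_{n+1}-(n-1)a_{n-1}$. This gives
$$\partial_s\Sigma=2\sum_{n\ge1}c_nd_n,\qquad c_n=-a_na_{n+1}.$$
The $c_n$ need not all be positive, but their tail sums are. Summing the geometric series gives, for $j\ge1$ and $0<r<1$,
$$\sum_{n\ge j}c_n=\tfrac12(1-r^2)^3r^{2j-3}\big[j^2-1+(n_r-j)^2\big]>0 .$$
With $d_0=0$, summation by parts yields
$$\partial_s\Sigma=2\sum_{j\ge1}(d_j-d_{j-1})\sum_{n\ge j}c_n>0 .$$
So $v_c$ is strictly decreasing.

Finally, $w^2\psi(w)\le1$ and $w^2\psi(w)\to1$ as $w\to\infty$. Hence $g(a)/a^2$ is bounded and tends to $\sqrt{\pi/2}$ as $a\to0$. Summing the series gives $\sum n^3a_n^2=12n_r^2-4$. Dominated convergence in Eq. (20) then gives Eq. (19). ∎

Consequently, whenever $v_c(r)<v\le v_c(0)$, the sinusoidal lattice has no NDTR in the limit (3), while the deformed lattice of the same height has it. In the regime of Eq. (19), the ratio $v_c(r)/v_c(0)$ is about $0.52$ at $r=0.5$ and $0.29$ at $r=0.7$.

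### D. Size and boundary effects

The functions $Q$ and $v_c$ depend on $N$ only through $1-1/N\in[\frac12,1)$, and they do so continuously. Hence $v_c$ is bounded in $N$ and has a finite positive limit as $N\to\infty$. A single choice of $v,\Theta,T,T'$ therefore gives NDTR at every length, provided $K$ is small enough for that length.

The proof also locates the effect. It is unchanged if each site has its own amplitude $v_i\epsilon$, and only $v_1$ then appears in Eq. (12). To order $K$, the whole substrate correction comes from the cold particle. In this regime, the boundary origin suggested in Ref. [9] is thus established.

## IV. Concluding remarks

We have proved that the homogeneous FK lattice has NDTR in its true steady state, for every length and every nonconstant smooth periodic substrate. In the limit (3), the necessary and sufficient condition is $V>v_c\sqrt K$, with $v_c$ given by Eq. (18). Every increase of the shape parameter lowers this threshold.

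The scope of these results is limited in three ways.

- They concern cooling the cold bath at fixed $T_+$, whereas the simulations of Ref. [9] raise $T_+$ at couplings of order one. We do not treat that protocol or the conductivity maximum reported there.
- The change of flux is of order $K$, while the flux itself is of order one. This is the scale of the differential conductance, whose sign is reversed.
- The limit $K\to0$ is taken at fixed $N$. Whether NDTR survives $N\to\infty$ at fixed $K$ is not decided here.
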